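\documentclass[twoside,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\cC{\mathcal{C}}
\def\cN{\mathcal{N}}
\def\cV{\mathcal{V}}
\def\bA{\mathbf{A}}
\def\bB{\mathbf{B}}
\def\bF{\mathbf{F}}
\def\bG{\mathbf{G}}
\def\bH{\mathbf{H}}
\def\bI{\mathbf{I}}
\def\bK{\mathbf{K}}
\def\bP{\mathbf{P}}
\def\bQ{\mathbf{Q}}
\def\bR{\mathbf{R}}
\def\bU{\mathbf{U}}
\def\bGamma{{\boldsymbol\Gamma}}
\def\bPi{{\boldsymbol\Pi}}
\def\bbN{\mathbb{N}}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\Var}{\operatorname{Var}}
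\newcommand{\tr}{\operatorname{Tr}}

\begin{document}

\title{Short Proofs for the Detection of Markov Random Fields in White Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the minimax lower bound of Arias-Castro, Bubeck, Lugosi and Verzelen for detecting a patch of a Gaussian Markov random field with unknown covariance. The proof needs no assumption on the shape of the patch and allows larger neighborhoods. The original statement fails when the tolerance on the risk is very small, and we prove it in exactly the range where it holds. We also give a short analysis of the matching test.
\end{abstract}

\section{Introduction} \label{sec:intro}

A region of a signal or an image can differ from its background only through the dependence between its entries. \citet{ABLV}, henceforth ABLV, determined how strong this dependence must be for the region to be detectable, when the background is white noise and the region is cut from a Gaussian Markov random field. Their main theorem is a lower bound for the case where the covariance of the field is unknown. They complement it with a test that attains the same rate. This paper gives simpler proofs of both results. Statement numbers refer to the arXiv version of ABLV.

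\subsection{Setting and hypothesis testing problem}

Let $\cV=\{1,\dots,m\}^d$, let $n=|\cV|$, and let $\cC$ be a class of subsets of $\cV$. The data are $X=(X_i : i\in\cV)$. Under the null distribution $\P_0$, the $X_i$ are independent standard normal variables. The alternatives $\P_{S,\phi}$ are indexed by a region $S\in\cC$ and a parameter $\phi\in\Phi_h$, described in Section~\ref{sec:gmrf}. Under $\P_{S,\phi}$, the vector $X_S$ is replaced by the restriction to $S$ of an independent stationary Gaussian Markov random field with unit variance, dependency radius $h$ and parameter $\phi$.

\subsection{Tests and minimax risk}

For $r>0$, the risk of a test $f:\bbR^\cV\to\{0,1\}$ and the minimax risk are
\[
R_{\cC,r}(f)=\P_0\{f=1\}+\max_{S\in\cC}\ \sup_{\phi\in\Phi_h,\ \|\phi\|_2\ge r}\P_{S,\phi}\{f=0\},
\qquad R^*_{\cC,r}=\inf_f R_{\cC,r}(f).
\]
If the worst case over $(S,\phi)$ is replaced by an average under a product prior $\nu\otimes\pi$, the infimum becomes the Bayes risk $\bar R^*_{\nu,\pi}$. It is a lower bound on $R^*_{\cC,r}$ when $\pi$ is carried by $\{\|\phi\|_2\ge r\}$.

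\subsection{Related work}

The only earlier proofs of these two theorems that we know of are those of ABLV. From that paper we keep the prior, the reduction to a second moment (a method going back to \citet{Ingster}), the test statistic, and the separate treatment of small and large $\phi$ in the power analysis.

The determinant identity in Lemma~\ref{lem:det} is a standard tool in lower bounds for covariance matrices; see \citet{CaiZhou} and \citet{CaiWu}. ABLV use its diagonal case when the covariance is known. The recursion in Lemma~\ref{lem:cor} is the classical Yule--Walker equation of a conditional autoregression \citep{Guyon}. \citet{BZ} put random signs directly on the entries of a Toeplitz covariance matrix, in a problem with repeated observations and no hidden region. Here the signs are on the inverse of the covariance operator, so the covariances are nonlinear functions of them.

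\subsection{Contribution and content}

ABLV express the second moment of the likelihood ratio through the inverse of the covariance matrix of $X_S$. This inverse is not translation invariant near the boundary of $S$. Their proof therefore studies its boundary rows by conditional regressions, and then expands three log-determinants to third order, treating interior and boundary nodes separately (their Lemmas 5, 6, 8 and 9).

We never estimate this inverse. The covariance matrix itself is translation invariant on every set $S$, and one application of Young's inequality shows that its off-diagonal entries are close to $\phi$. It is then enough to keep the first term of a single log-determinant. For the test, one Gaussian concentration inequality replaces the suprema of chaoses, Wishart decompositions and fourth-order chaoses of the original analysis.

Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:unknown} states the results, including a necessary correction to the lower bound. Section~\ref{sec:cubes} treats cubes, and Section~\ref{sec:discussion} comments on the scope of the argument. Section~\ref{sec:proofs} contains the proofs, and the lower bound is complete by the end of Section~\ref{sec:proof-lower}.

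\section{Preliminaries} \label{sec:prelim}

\subsection{Gaussian Markov random fields} \label{sec:gmrf}

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. For an even sequence $b\in\ell^1(\bbZ^d)$, let $\bK(b)=(b_{i-j})_{i,j\in\bbZ^d}$ be the operator of convolution by $b$. A subscript $S$ denotes the principal submatrix indexed by a finite set $S$. Row sums give
\beq\label{eq:K}
\|\bK_S(b)\|\le\|\bK(b)\|\le\|b\|_1,\qquad \|\bK_S(b)\|_F^2\le|S|\,\|b\|_2^2 .
\eeq
For even sequences $b,b'$, set
\beq\label{eq:form}
\langle b,b'\rangle_S:=\tr[\bK_S(b)\bK_S(b')]=\sum_v m_vb_vb'_v,\qquad m_v:=\#\{(i,j)\in S^2:i-j=v\}.
\eeq
Note that $m_v=m_{-v}\le|S|$, whatever the shape of $S$.

Let $\bbN_h=\{-h,\dots,h\}^d\setminus\{0\}$ with $h\ge1$, and let $N=|\bbN_h|$. The parameter set $\Phi_h$ consists of the even sequences $\phi$ supported on $\bbN_h$ such that $\sum_v\phi_v\cos\langle v,\omega\rangle<1$ for all $\omega\in\bbR^d$. This says that the spectrum of $\bK(\phi)$ lies below $1$, and it holds in particular when $\|\phi\|_1<1$. The field with parameter $\phi$ is centered, with covariance operator
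\[
\bGamma(\phi)=\sigma_\phi^2\,(\bI-\bK(\phi))^{-1},
\]
where $\sigma_\phi^2$ makes the diagonal equal to $1$.

Finally, $\Delta_h(S)$ is the set of points of $S$ within $\ell^\infty$ distance $h$ of $\bbZ^d\setminus S$, and $S^h=S\setminus\Delta_h(S)$.

\subsection{A general minimax lower bound}

From now on $\nu$ is uniform on $\cC$. For a prior $\pi$ on $\Phi_h$, let $\Lambda_S=\int({\rm d}\P_{S,\phi}/{\rm d}\P_0)\,\pi({\rm d}\phi)$ and $V_S=\E_0[\Lambda_S^2]$. The following is essentially Proposition~1 of ABLV; we reprove it below.

\begin{prp}\label{prp:second}
If the sets in $\cC$ are disjoint, then
\[
\bar R^*_{\nu,\pi}\ge1-\frac12\Big(\frac{\max_{S\in\cC}V_S-1}{|\cC|}\Big)^{1/2}.
\]
\end{prp}

\section{Unknown covariance} \label{sec:unknown}

\subsection{Lower bound}

Let $\bbN_h'$ contain one point from each pair $\{v,-v\}\subset\bbN_h$. As in ABLV, let $\pi$ be the law of the sequence
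\[
\phi_v=\phi_{-v}=rN^{-1/2}\xi_v,\qquad v\in\bbN_h',
\]
where the $\xi_v$ are independent uniform signs. Thus $\|\phi\|_2=r$ and $\|\phi\|_1=r\sqrt N$.

\begin{thm}\label{thm:lower}
Let $\cC$ consist of disjoint sets, and put $k=\max_{S\in\cC}|S|$. Let $L>0$ and $0<c\le1/9$. If
\beq\label{eq:hyp}
N(N\vee L)\le k\qquad\text{and}\qquad kr^2\le c\,\big(\sqrt{NL}\vee L\big),
\eeq
then $\pi$ is supported on $\Phi_h$ and
\[
\bar R^*_{\nu,\pi}\ge1-\frac12\Big(\frac{e^{2cL}-1}{|\cC|}\Big)^{1/2}.
\]
\end{thm}

For any $a\in(0,1)$, the choice $c=1/9$ and $L=\log(1+4a^2|\cC|)$ gives $\bar R^*_{\nu,\pi}\ge1-a$. Theorem~1 of ABLV corresponds to the choice $L=\log(|\cC|/a)$.

\begin{cor}[Theorem 1 of ABLV]\label{cor:lower}
Let $\cC$ consist of disjoint sets, let $a\in(0,1)$ and put $L=\log(|\cC|/a)$. Suppose that
\beq\label{eq:ABLV-N}
N\le\min_{S\in\cC}\Big[\frac{|S|}{L}\ \wedge\ |S|^{2/5}L^{1/5}\ \wedge\ \Big(\frac{|S|}{|\Delta_{2h}(S)|}\Big)^2L^{-1/6}\Big],
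\eeq
and let $\eta\in(0,1/3]$ satisfy
\beq\label{eq:eta}
a^2|\cC|\ge\eta\,(|\cC|/a)^\eta .
\eeq
Then, with $C_0=\eta^2/2$, we have $\bar R^*_{\nu,\pi}\ge1-a$ whenever
\beq\label{eq:ABLV-r}
r^2\max_{S\in\cC}|S|\le C_0\big(\sqrt{NL}\vee L\big).
\eeq
\end{cor}

The boundary term in \eqref{eq:ABLV-N} is not used. Condition \eqref{eq:eta} holds with $\eta=1/4$, so that $C_0=1/32$, as soon as $|\cC|\ge a^{-3}$. It also holds for every class $\cC$ with $\eta=a^3/3$.

ABLV state the result with a single constant $C_0$ for all $a$ and all $\cC$, without \eqref{eq:eta}. That cannot be right: if $|\cC|$ is fixed and $a\to0$, then \eqref{eq:ABLV-r} allows an arbitrarily strong signal. The next proposition shows that \eqref{eq:eta} is precisely the missing hypothesis.

\begin{prp}\label{prp:necessary}
For every $C_0>0$ there is $\eta\in(0,1/3]$ with the following property. For any values of $a$ and $|\cC|$ that violate \eqref{eq:eta}, there is an instance with $d=h=1$ and disjoint sets in which \eqref{eq:ABLV-N} and \eqref{eq:ABLV-r} hold, but $\bar R^*_{\nu,\pi}<1-a$.
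\end{prp}

In other words, the original statement holds with one constant on a family of pairs $(a,|\cC|)$ if and only if \eqref{eq:eta} holds with one $\eta$ on that family. Corollary~\ref{cor:lower} covers every such family.

\subsection{Upper bound: the Fisher-type test}

The test of ABLV is built on the pseudo-likelihood regression of \citet{Besag}. Let $X_{S,h}=(X_i:i\in S^h)$, let $\bF$ be the matrix $(X_{i+v})_{i\in S^h,\,v\in\bbN_h}$, and let $\bPi$ be the orthogonal projection onto the span of its columns. Define
\[
T_S=\frac{|S^h|\,\|\bPi X_{S,h}\|_2^2}{\|X_{S,h}-\bPi X_{S,h}\|_2^2},\qquad T^*=\max_{S\in\cC}T_S .
\]

\begin{thm}\label{thm:upper}
There are numerical constants $c,C>0$ with the following property. Let $S\subset\cV$, $s=|S^h|$ and $t\ge2$, and assume $N^2(N^2\vee t)\le cs$. Then
\beq\label{eq:null}
\P_0\big\{T_S>N+C(\sqrt{Nt}+t)\big\}\le3e^{-t},
\eeq
and for every $\phi\in\Phi_h$,
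\beq\label{eq:alt}
\P_{S,\phi}\Big\{T_S<N+\frac{s}{64}\Big(\|\phi\|_2^2\wedge\frac1N\Big)-C(\sqrt{Nt}+t)\Big\}\le3e^{-t}.
\eeq
\end{thm}

\begin{cor}[Theorem 2 of ABLV]\label{cor:upper}
There are numerical constants $C_1,\dots,C_5>0$ with the following property. Let $|\cC|\ge2$, $s_*=\min_{S\in\cC}|S^h|$ and $\alpha,\beta\in(0,1)$. Assume that
\beq\label{eq:ABLV-up}
N^4\vee N^2\log|\cC|\le C_1s_*,\qquad \log\tfrac1\alpha\vee\log\tfrac1\beta\le\frac{C_2s_*}{N^2\log|\cC|}.
\eeq
Let $f$ be the test that rejects when
\[
T^*\ge N+C_3\Big[\sqrt{N\big(\log|\cC|+1+\log\tfrac1\alpha\big)}+\log|\cC|+\log\tfrac1\alpha\Big].
\]
Then $\P_0\{f=1\}\le\alpha$. Under $\P_{S,\phi}$, with probability at least $1-\beta$,
\beq\label{eq:power}
T^*\ge N+\frac{|S^h|}{64}\Big(\|\phi\|_2^2\wedge\frac1N\Big)-C_4\sqrt N\big(1+\log\tfrac1\beta\big).
\eeq
Moreover, $R_{\cC,r}(f)\le\alpha+\beta$ whenever
\beq\label{eq:rate}
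r^2s_*\ge C_5\Big[\sqrt{N\big(\log|\cC|+\log\tfrac1\alpha+\log^2\tfrac1\beta\big)}\vee\log|\cC|\vee\log\tfrac1\alpha\Big].
\eeq
\end{cor}

\begin{rem}
ABLV have $\log^4(1/\beta)$ in \eqref{eq:power} and $\log^8(1/\beta)$ in \eqref{eq:rate}, and their constants depend on $d$. Their statement displays one common factor in front of the last two terms of \eqref{eq:power}. Their proof, like ours, gives two separate constants.
\end{rem}

\section{Example: cubes} \label{sec:cubes}

Let $\cC$ be the class of all cubes in $\cV$ of side $\ell$, where $\ell<m$ divides $m$, and put $k=\ell^d$. Apply Theorem~\ref{thm:lower} to the $n/k$ cubes that tile $\cV$, with $L=\log(n/k)$ and $c=1/9$. If $N(N\vee L)\le k$ and $9kr^2\le\sqrt{NL}\vee L$, we obtain
\[
R^*_{\cC,r}\ge1-\tfrac12(k/n)^{7/18}.
\]
The condition on $N$ follows from \eqref{eq:ABLV-up}, since we may take $C_1\le1$. So the lower bound is available, in every dimension, wherever Corollary~\ref{cor:upper} applies. By contrast, Corollary~4 of ABLV requires $N$ to be at most of order $k^{2/(d+2)}$, up to logarithms.

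\section{Discussion} \label{sec:discussion}

The proof of Theorem~\ref{thm:lower} sees the set $S$ only through the inequality $m_v\le|S|$, which is why no regularity of $S$ is needed. Some regularity is needed for the test to attain the rate, because it uses only the interior $S^h$. We have not tried to find sharp constants, or the largest $N$ for which the rate is valid.

\section{Proofs} \label{sec:proofs}

\subsection{Proof of Proposition \ref{prp:second}}

Let $\Lambda=|\cC|^{-1}\sum_S\Lambda_S$. By the Neyman--Pearson lemma and the Cauchy--Schwarz inequality,
\[
1-\bar R^*_{\nu,\pi}=\tfrac12\E_0|\Lambda-1|\le\tfrac12\sqrt{\Var_0(\Lambda)}.
\]
Under $\P_0$ the $\Lambda_S$ have mean $1$, and they are independent because the sets are disjoint. Hence $\Var_0(\Lambda)=|\cC|^{-2}\sum_S(V_S-1)$. \qed

\subsection{Auxiliary results}

Given $\phi$, define $\gamma_v=\bGamma(\phi)_{v,0}$ for $v\ne0$, and $\gamma_0=0$. Then $\bGamma_S(\phi)=\bI+\bK_S(\gamma)$ for every $S$.

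\begin{lem}\label{lem:cor}
If $\rho:=\|\phi\|_1\le1/3$, then for $p\in\{1,2\}$,
\[
\|\gamma\|_p\le\tfrac32\|\phi\|_p,\qquad\|\gamma-\phi\|_p\le\tfrac32\rho\,\|\phi\|_p .
\]
\end{lem}

\begin{proof}
The Neumann series of $(\bI-\bK(\phi))^{-1}$ shows that $\gamma\in\ell^1$. The off-diagonal entries of the identity $(\bI-\bK(\phi))\bGamma(\phi)=\sigma_\phi^2\bI$ read
\[
\gamma_v-\phi_v=(\phi*\gamma)_v,\qquad v\ne0 .
\]
Since $\gamma_0=\phi_0=0$, Young's inequality gives $\|\gamma-\phi\|_p\le\rho\|\gamma\|_p$. Hence $\|\gamma\|_p\le\|\phi\|_p/(1-\rho)$, and both bounds follow.
\end{proof}

\begin{lem}\label{lem:det}
Let $\bA,\bB$ be symmetric matrices of operator norm at most $1/2$. Let $\Lambda_\bA$ be the density of $\cN(0,\bI+\bA)$ with respect to $\cN(0,\bI)$, and define $\Lambda_\bB$ likewise. Then
\[
\E_0[\Lambda_\bA\Lambda_\bB]=\det(\bI-\bA\bB)^{-1/2}\le\exp\Big(\tfrac12\tr(\bA\bB)+\tfrac13\|\bA\bB\|_F^2\Big).
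\]
\end{lem}

\begin{proof}
The matrix $\bR=(\bI+\bA)^{-1}+(\bI+\bB)^{-1}-\bI$ is at least $\bI/3$. A Gaussian integral shows that the expectation equals $\det[(\bI+\bA)\bR(\bI+\bB)]^{-1/2}$, and the product in brackets is $\bI-\bA\bB$. Since $\|\bA\bB\|\le1/4$,
\[
-\log\det(\bI-\bA\bB)=\sum_{j\ge1}\frac{\tr[(\bA\bB)^j]}{j}.
\]
For $j\ge2$ we have $|\tr[(\bA\bB)^j]|\le\|\bA\bB\|_F\|(\bA\bB)^{j-1}\|_F\le4^{2-j}\|\bA\bB\|_F^2$. Finally, $\sum_{j\ge2}4^{2-j}/j\le2/3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower} and Corollary \ref{cor:lower}} \label{sec:proof-lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Under $\pi$ we have $\|\phi\|_1=\rho:=r\sqrt N$. The second condition in \eqref{eq:hyp} reads $kr^2\le c\sqrt{(N\vee L)L}$. Together with the first, it gives
\beq\label{eq:small}
\rho^2\le c\,\frac{N(N\vee L)}{k}\le\frac19,\qquad
k\rho^2r^2\le c^2L\,\frac{N(N\vee L)}{k}\le c^2L .
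\eeq
In particular $\pi$ is supported on $\Phi_h$. Write $\theta=\gamma-\phi$. By Lemma~\ref{lem:cor},
\[
\|\gamma\|_1\le\tfrac32\rho\le\tfrac12,\qquad\|\gamma\|_2\le\tfrac32r,\qquad\|\theta\|_2\le\tfrac32\rho r .
\]

Fix $S\in\cC$, and let $(\phi',\gamma',\theta')$ be an independent copy of $(\phi,\gamma,\theta)$. By Fubini's theorem and Lemma~\ref{lem:det},
\[
V_S\le\E\exp\Big(\tfrac12\langle\gamma,\gamma'\rangle_S+\tfrac13\|\bK_S(\gamma)\bK_S(\gamma')\|_F^2\Big).
\]
We split $\langle\gamma,\gamma'\rangle_S=\langle\phi,\gamma'\rangle_S+\langle\theta,\phi'\rangle_S+\langle\theta,\theta'\rangle_S$. The last term and the Frobenius norm are uniformly small. Indeed, by \eqref{eq:K}, \eqref{eq:form} and \eqref{eq:small},
\[
\tfrac12\langle\theta,\theta'\rangle_S+\tfrac13\|\bK_S(\gamma)\bK_S(\gamma')\|_F^2
\le\tfrac k2\|\theta\|_2\|\theta'\|_2+\tfrac k3\|\gamma\|_1^2\|\gamma'\|_2^2
\le3k\rho^2r^2\le\tfrac13cL .
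\]
The Cauchy--Schwarz inequality now gives
\beq\label{eq:CS}
V_S\le e^{cL/3}\Big(\E e^{\langle\phi,\gamma'\rangle_S}\ \E e^{\langle\theta,\phi'\rangle_S}\Big)^{1/2}.
\eeq

Each of the two exponents is a linear function of one set of signs when the other set is fixed. Let $b$ be a fixed even sequence with $\|b\|_2\le\frac32r$. Then
\[
\langle\phi,b\rangle_S=\frac{2r}{\sqrt N}\sum_{v\in\bbN_h'}m_vb_v\xi_v .
\]
If $N\ge L$, the inequality $\cosh x\le e^{x^2/2}$ gives
\[
\log\E e^{\langle\phi,b\rangle_S}\le\frac{k^2r^2\|b\|_2^2}{N}\le\frac{9k^2r^4}{4N}\le\tfrac94c^2L .
\]
If $N<L$, then simply $\langle\phi,b\rangle_S\le kr\|b\|_2\le\frac32cL$. In both cases $\E e^{\langle\phi,b\rangle_S}\le e^{3cL/2}$.

Apply this with $b=\gamma'$, conditionally on $\phi'$, and in the same way to $\phi'$ with $b=\theta$, conditionally on $\phi$. Then \eqref{eq:CS} gives $V_S\le e^{2cL}$, and Proposition~\ref{prp:second} completes the proof.
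\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lower}]
Condition \eqref{eq:ABLV-N} gives $NL\le k$. If $N>L$, it also gives $N^5\le k^2L\le k^2N$, so that $N^2\le k$. Thus \eqref{eq:hyp} holds with $c=\eta^2/2$. By the inequality $x^\eta-1\le\eta x$ and \eqref{eq:eta},
\[
e^{2cL}-1=(e^{\eta L})^\eta-1\le\eta e^{\eta L}\le a^2|\cC| .
\]
Theorem~\ref{thm:lower} then gives $\bar R^*_{\nu,\pi}\ge1-a/2$.
\end{proof}

\subsection{Proof of Proposition \ref{prp:necessary}}

Write $M=|\cC|$, take $\eta\le\frac13\wedge\frac{C_0}4$, and suppose that $a^2M<\eta e^{\eta L}$. Since $e^{\eta L}\le M/a$, we get $a^3<\eta$. Therefore
\beq\label{eq:a}
L>\tfrac13\log\tfrac1\eta,\qquad a<\eta^{1/3}\big(1\wedge e^{C_0L/8}M^{-1/2}\big).
\eeq
Let $\cC$ consist of $M$ disjoint intervals of length $k$, let $r^2=C_0L/k$, and let $k\to\infty$. Then \eqref{eq:ABLV-r} holds, and so does \eqref{eq:ABLV-N} for large $k$.

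Put $\mu^2=C_0L/2$ and $W_S=k^{-1/2}\sum_{i,i+1\in S}X_iX_{i+1}$. By Lemma~\ref{lem:cor}, $W_S$ is a quadratic form in standard normal variables whose matrix has norm tending to $0$, and its variance tends to $1$. Its mean is $0$ if $S$ is not anomalous, and tends to $\pm\mu$ if it is. Diagonalizing the form shows that $W_S$ is asymptotically normal. Thus $\P\{|W_S|>\mu\}$ tends to $p_0\le e^{-\mu^2/2}$ in the first case, and to $p_1\ge1/2$ in the second. For small $\eta$, \eqref{eq:a} gives $p_0\le1/4$.

Let $B$ be binomial with parameters $(M-1,p_0)$, and let $j$ be a mode of $B$. Reject the null hypothesis when more than $j$ intervals satisfy $|W_S|>\mu$. One minus the risk of this test converges to $(p_1-p_0)\P\{B=j\}$. By Chebyshev's inequality, this is at least a numerical constant times
\[
1\wedge(Mp_0)^{-1/2}\ge1\wedge e^{C_0L/8}M^{-1/2}.
\]
By \eqref{eq:a}, the limit exceeds $a$ when $\eta$ is small enough. \qed

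\subsection{Deviation inequalities}

The upper bound uses two standard facts. Let $Z$ be a standard normal vector and let $t\ge2$. From here on, $C$ is a numerical constant that may change from line to line. If $g$ is locally Lipschitz and $g(Z)$ is integrable, then
\beq\label{eq:pisier}
\|g(Z)-\E g(Z)\|_{L^t}\le C\sqrt t\ \big\|\,\|\nabla g(Z)\|_2\,\big\|_{L^t};
\eeq
see \citet{Pisier} or \citet[Section 3]{AW}. If $\bR$ is a symmetric matrix, then \citep{HW}
\beq\label{eq:HW}
\|Z^\top\bR Z-\tr\bR\|_{L^t}\le C\big(\sqrt t\,\|\bR\|_F+t\,\|\bR\|\big).
\eeq
We pass from moments to tails by Markov's inequality, $\P\{|W|>e\|W\|_{L^t}\}\le e^{-t}$.

\subsection{Proof of Theorem \ref{thm:upper} and Corollary \ref{cor:upper}}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $\rho=\|\phi\|_1$ and $\delta=N\sqrt{t/s}$. The hypothesis gives $\delta\le\sqrt c$, which we may take as small as we like. It also gives $t\le s$ and $N\delta\le\sqrt t$. The null hypothesis is the case $\phi=0$.

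\medskip\noindent{\bf Case 1: $\rho\le1/3$.}
Write $X_S=\bGamma_S^{1/2}Z$. By Lemma~\ref{lem:cor}, $\|\bGamma_S-\bI\|\le\frac32\rho\le\frac12$. For $v\in\bbN_h\cup\{0\}$, let $\bP_v$ be the matrix mapping $x\in\bbR^S$ to $(x_{i+v}:i\in S^h)$. For $v\in\bbN_h$, let $\bU_v=\frac12(\bP_0^\top\bP_v+\bP_v^\top\bP_0)$. Define
\[
q=\frac{\|X_{S,h}\|_2^2}{s},\qquad\bG=\frac{\bF^\top\bF}{s},\qquad
w=\frac{\bF^\top X_{S,h}}{\sqrt s}=\Big(\frac{X_S^\top\bU_vX_S}{\sqrt s}\Big)_{v\in\bbN_h}.
\]
When $\bG$ is invertible,
\beq\label{eq:T}
T_S=\frac{w^\top\bG^{-1}w}{q-w^\top\bG^{-1}w/s}.
\eeq
We show that $q$ is close to $1$, that $\bG$ is close to $\bI$, and that $g:=\|w\|_2$ is concentrated.

\smallskip\noindent{\it Gram matrices.}
The matrix $\bG$ is the Gram matrix of the vectors $\bP_vX_S/\sqrt s$, $v\in\bbN_h$. Let $\bH$ be that of the vectors $\bU_vX_S/\sqrt s$. All the $\bP_v$ and $\bU_v$ have operator norm at most $1$ and Frobenius norm at most $\sqrt s$. By \eqref{eq:HW}, the variable $q$ and each entry of $\bG$ and $\bH$ are therefore within $C\sqrt{t/s}$ of their means in $L^t$. Bounding the operator norm by the Frobenius norm and using Minkowski's inequality, we get
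\beq\label{eq:gram}
\|q-1\|_{L^t}+\big\|\,\|\bG-\E\bG\|\,\big\|_{L^t}+\big\|\,\|\bH-\E\bH\|\,\big\|_{L^t}\le C\delta .
\eeq
Here $\E\bG=\bGamma_{\bbN_h}$ is within $\frac32\rho$ of $\bI$. Also $\|\E\bH\|\le\frac32$. Indeed, the matrices $\bP_0^\top\bP_v$ have disjoint supports and $s$ unit entries each, so for any unit vector $u$,
\[
u^\top(\E\bH)u\le\frac{\|\bGamma_S\|}{s}\Big\|\sum_vu_v\bU_v\Big\|_F^2\le\frac32 .
\]

\smallskip\noindent{\it Concentration of $g$.}
View $g$ as a function of $Z$. Almost surely $w\ne0$, and with $u=w/g$,
\[
\nabla g=\frac{2}{\sqrt s}\,\bGamma_S^{1/2}\sum_vu_v\bU_vX_S,\qquad\text{so that}\qquad\|\nabla g\|_2^2\le6\|\bH\| .
\]
By \eqref{eq:pisier} and \eqref{eq:gram}, $\|g-\E g\|_{L^t}\le C\sqrt t$. Since $0\le(\E g^2)^{1/2}-\E g\le\|g-\E g\|_{L^2}$, the same bound holds with $(\E g^2)^{1/2}$ in place of $\E g$. So, with probability at least $1-3e^{-t}$,
\beq\label{eq:good}
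|q-1|\le C\delta,\qquad\|\bG-\bI\|\le\tfrac32\rho+C\delta,\qquad|g-(\E g^2)^{1/2}|\le C\sqrt t .
\eeq

\smallskip\noindent{\it Mean of $g^2$.}
We have $\E w_v=\sqrt s\,\gamma_v$. Since $\|\bU_v\|_F^2=s/2$,
\[
\Var(w_v)=\frac2s\big\|\bGamma_S^{1/2}\bU_v\bGamma_S^{1/2}\big\|_F^2\ge\big(1-\tfrac32\rho\big)^2\ge1-3\rho .
\]
Lemma~\ref{lem:cor} gives $\|\gamma-\phi\|_2\le\frac12\|\phi\|_2$, and hence $\sum_{v\in\bbN_h}\gamma_v^2\ge\frac14\|\phi\|_2^2$. Therefore
\beq\label{eq:mean}
\E g^2\ge\kappa:=N(1-3\rho)+\tfrac14s\|\phi\|_2^2,
\eeq
with equality when $\phi=0$.

\smallskip\noindent{\it Conclusion.}
Assume \eqref{eq:good}. If $\phi=0$, then $w^\top\bG^{-1}w\le(1+C\delta)(\sqrt N+C\sqrt t)^2$, which is at most $Cs\delta$. By \eqref{eq:T} and $N\delta\le\sqrt t$,
\[
T_S\le(1+C\delta)(\sqrt N+C\sqrt t)^2\le N+C(\sqrt{Nt}+t).
\]
This proves \eqref{eq:null}. For general $\phi$, we have $g\ge(\sqrt\kappa-C\sqrt t)_+$, so
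\[
g^2\ge\kappa-C\sqrt{\kappa t}\ge N(1-3\rho)+\tfrac18s\|\phi\|_2^2-C(\sqrt{Nt}+t).
\]
By \eqref{eq:T}, $T_S\ge g^2/(q\|\bG\|)\ge\tau g^2$, where $\tau=\frac12\vee(1-\frac32\rho-C\delta)$. Hence
\[
T_S\ge N-5N\rho+\tfrac1{16}s\|\phi\|_2^2-C(\sqrt{Nt}+t).
\]
Finally, $5N\rho\le5N^{3/2}\|\phi\|_2\le\frac1{32}s\|\phi\|_2^2+200N^3/s$, and $N^3\le s$. This proves \eqref{eq:alt} in Case~1.

\medskip\noindent{\bf Case 2: $\rho>1/3$.}
Put $\bK=\bK(\phi)$ and $\lambda=\|\phi\|_2^2/(1+\rho)$. Since $\|\phi\|_2^2\ge\rho^2/N$, we have $\lambda\ge\rho/(4N)\ge1/(12N)$. The residual $\epsilon=X_{S,h}-\bF\phi$ is at least as long as the least squares residual, so
\[
\frac{T_S}{s}\ge\frac{\|X_{S,h}\|_2^2}{\|\epsilon\|_2^2}-1 .
\]
The covariance of $\epsilon$ is the restriction to $S^h$ of $(\bI-\bK)\bGamma(\bI-\bK)=\sigma_\phi^2(\bI-\bK)$. The spectrum of $\bK$ lies in $[-\rho,1)$, and $(1-x)^{-1}=1+x+x^2/(1-x)$. Hence
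\[
\sigma_\phi^{-2}\bGamma\succeq\bQ:=\bI+\bK+\frac{\bK^2}{1+\rho}.
\]
So there are standard normal vectors $Z',Z''$ in $\bbR^{S^h}$, possibly dependent, such that
\[
\sigma_\phi^{-2}\|X_{S,h}\|_2^2\ge Z'^\top\bQ_{S^h}Z',\qquad
\sigma_\phi^{-2}\|\epsilon\|_2^2=Z''^\top(\bI-\bK)_{S^h}Z'' .
\]
These two $s\times s$ matrices have traces $s(1+\lambda)$ and $s$. Their operator norms are at most $1+2\rho\le5\rho\le20N\lambda$. By \eqref{eq:HW}, with probability at least $1-2e^{-t}$, both quadratic forms are within $Cs\lambda\delta\le s\lambda/4$ of their means. In that event,
\[
\frac{T_S}{s}\ge\frac{1+3\lambda/4}{1+\lambda/4}-1=\frac{2\lambda}{4+\lambda}\ge\frac1{25N}.
\]
Since $N^2\le cs$, this gives $T_S\ge N+s/(64N)$ for small $c$, which proves \eqref{eq:alt}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:upper}]
Let $t_0=2+\log(|\cC|/\alpha)$ and $t_1=2+\log(1/\beta)$. By \eqref{eq:ABLV-up}, the ratio $N^2(N^2+t_0+t_1)/s_*$ is as small as we like when $C_1$ and $C_2$ are small. Apply \eqref{eq:null} with $t=t_0$ and a union bound over $\cC$ to get the level. Apply \eqref{eq:alt} with $t=t_1$, together with $T^*\ge T_S$, to get \eqref{eq:power}. The same two bounds show that $R_{\cC,r}(f)\le\alpha+\beta$ provided that
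\[
(s_*r^2)\wedge\frac{s_*}{N}\ge C\big(\sqrt{N(t_0+t_1)}+t_0+t_1\big).
\]
For $s_*r^2$ this follows from \eqref{eq:rate} with $C_5$ large. For $s_*/N$ it holds because the right-hand side is at most $2CN(t_0+t_1)$, and $N^2(t_0+t_1)/s_*$ is small.
\end{proof}

\end{document}
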